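\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dI}{d_{\mathcal{I}}}
\newcommand{\Div}{\mathscr{D}}
\newcommand{\EV}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Concat}{\mathop{\bigstar}}
\newcommand{\PDIP}{\mathtt{PDIP}}
\newcommand{\BESQ}{\mathtt{BESQ}}
\newcommand{\Gam}{\mathtt{Gamma}}
\newcommand{\Poi}{\mathtt{Poisson}}

\title[Interval partition diffusions from their kernels]
{Poisson--Dirichlet interval partition diffusions:\\
a construction from the transition kernels}
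\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Forman, Pal, Rizzolo and Winkel constructed diffusions on interval partitions of
$[0,1]$, with continuously evolving diversity, whose stationary laws are of
Poisson--Dirichlet type $(\alpha,0)$ and $(\alpha,\alpha)$. Their proof goes through
the local times and excursions of a marked stable L\'evy process. We give a short
proof that works with the transition kernels alone. It has two steps. First, a
matrix-valued Laplace transform turns the kernels into translations, which gives both
the semigroup property and pseudo-stationarity. Second, moment bounds for a single
transition give path-continuity in the diversity metric, from every initial state.
\end{abstract}

\maketitle

\section{Introduction}

The Poisson--Dirichlet distributions \cite{PY} are laws of random decreasing sequences
with sum one. They are stationary for the diffusions of Ethier and Kurtz \cite{EK} and
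of Petrov \cite{Pet}. The terms of such a sequence can also be laid out along $[0,1]$
in a regenerative order \cite{GP}, which leads to the following objects.

\begin{definition}
An \emph{interval partition} $\beta$ is a family of disjoint open intervals, its
\emph{blocks}, whose union is a subset of full Lebesgue measure of a bounded interval
$[0,\|\beta\|]$. The length $|U|$ of a block $U$ is its \emph{mass}, and $\|\beta\|$
is the \emph{total mass}.
\end{definition}

Fix $\alpha\in(0,1)$. The excursion intervals of a Bessel bridge of dimension
$2-2\alpha$ on $[0,1]$ form an interval partition, whose law is denoted by
$\PDIP(\alpha,\alpha)$. Using a Bessel process started at $0$ instead of the bridge,
and reversing the order of the blocks, gives $\PDIP(\alpha,0)$.

Forman, Pal, Rizzolo and Winkel \cite{FPRW} constructed diffusions with these
stationary laws. Their state space $(\cI,\dI)$, recalled in Section \ref{sec:space},
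consists of partitions that have an \emph{$\alpha$-diversity}, a renormalized count of
small blocks. Continuity in $\dI$ requires the diversity to exist at all times and to
vary continuously. The purpose of this paper is to prove their theorem by an elementary
argument.

\subsection{Main results}

We write $c\beta$ for $\beta$ scaled by $c\ge0$, and $\star$ for left-to-right
concatenation. The law $\Gam(a,r)$ has shape $a$ and rate $r$. For $h>0$, let $\pi_h$
be the law of a $\PDIP(\alpha,\alpha)$ partition scaled by an independent
$\Gam(\alpha,1/h)$ variable. For $b,r>0$, take independent $\eta\sim\pi_{1/r}$ and
$L>0$ with
\begin{equation}\label{eq:L}
 \EV\big[e^{-\lambda L}\big]
 =\Big(\frac{r+\lambda}{r}\Big)^{\alpha}\,\frac{e^{br^2/(r+\lambda)}-1}{e^{br}-1}.
\end{equation}
Let $\mu_{b,r}$ be the law of a partition that is empty with probability $e^{-br}$,
and is otherwise distributed as $\{(0,L)\}\star\eta$.

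Let $\theta\in\{0,\alpha\}$. For $y>0$, the kernel $\kappa_y(\beta,\cdot)$ is the law of
\begin{equation}\label{eq:kernel}
 \gamma_0\star\Concat_{U\in\beta}\gamma_U,\qquad \gamma_U\sim\mu_{|U|,1/2y},
\end{equation}
with all components independent. Here $\gamma_0=\emptyset$ if $\theta=0$, and
$\gamma_0\sim\pi_{2y}$ if $\theta=\alpha$. These cases are called \emph{type 1} and
\emph{type 0}, respectively, in \cite{FPRW}. We treat them together, and let
$\kappa_0$ be the identity.

\begin{theorem}\label{thm:hunt}
There is a path-continuous Hunt process $(\beta^y,y\ge0)$ on $(\cI,\dI)$ with
transition semigroup $(\kappa_y,y\ge0)$. Each $\kappa_y(\beta,\cdot)$ is weakly
continuous in $\beta$. The process is $1$-self-similar: $(c\beta^{y/c},y\ge0)$ has the
same semigroup for every $c>0$.
\end{theorem}

We call this process the \emph{evolution}. Let $\BESQ(2\theta)$ denote the squared
Bessel process of dimension $2\theta$.

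\begin{theorem}\label{thm:mass}
From any initial state in $\cI$, the process $(\|\beta^y\|,y\ge0)$ is a
$\BESQ(2\theta)$.
\end{theorem}

\begin{theorem}[Pseudo-stationarity]\label{thm:pseudo}
Let $\bar\gamma\sim\PDIP(\alpha,\theta)$ be independent of a $\BESQ(2\theta)$ process
$Z$ with any initial law. If $\beta^0$ has the law of $Z(0)\bar\gamma$, then $\beta^y$
has the law of $Z(y)\bar\gamma$ for each $y\ge0$.
\end{theorem}

The main theorem concerns the \emph{de-Poissonization} of the evolution,
\begin{equation}\label{eq:dep}
 \bar\beta^u=\|\beta^{\rho(u)}\|^{-1}\beta^{\rho(u)},\qquad
 \rho(u)=\inf\Big\{y\ge0\colon\int_0^y\|\beta^z\|^{-1}dz>u\Big\},\qquad u\ge0.
\end{equation}

\begin{theorem}\label{thm:main}
For $\beta^0\in\cI\setminus\{\emptyset\}$, the process $(\bar\beta^u,u\ge0)$ is a
path-continuous Hunt process on $\cI_1=\{\beta\in\cI\colon\|\beta\|=1\}$ with the
metric $\dI$. The law $\PDIP(\alpha,\theta)$ is stationary for it.
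\end{theorem}

These statements are Theorems 1.2--1.6 of \cite{FPRW}. (For \cite{FPRW} and
\cite{Metrics} we follow the numbering of the arXiv versions.)

\subsection{Construction from the kernels}

Formula \eqref{eq:L} describes a Poisson mixture of gamma laws. A transition therefore
amounts to throwing Poisson points on $\beta$, discarding the blocks that are missed,
and growing something new from each block that is hit.

We test the kernels against ordered products $\prod_{U\in\beta}\phi(|U|)$, where
$\phi$ takes values in matrices so that the order of the blocks is detected. The
kernel $\kappa_{h/2}$ replaces $\phi$ by another function $P_h\phi$. For a suitable
Laplace transform $\psi_\phi$ of $\phi$, we find
\[
 \psi_{P_h\phi}(k)=\psi_\phi(k+h)\,\psi_\phi(h)^{-1}.
\]
The Chapman--Kolmogorov equation and pseudo-stationarity are short consequences.

For path-continuity, Kolmogorov's criterion first gives H\"older paths in a weaker,
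complete metric that sees only masses. The diversity is a limit of functionals that
are Lipschitz in this metric. At a fixed time, they approximate it at a polynomial
rate in every $L^p$. A union bound over a grid makes the approximation uniform in time.

Besides classical probability and analysis, we quote only the topological properties
of the state space in Proposition \ref{prop:space}. No result about interval partition
evolutions is used.

\subsection{Earlier work}

The kernels and all four theorems are due to \cite{FPRW}. There, the process comes
from \cite{Marked}, where it is read off a stable L\'evy process whose jumps carry
squared Bessel excursions. Continuity of the diversity rests on the local time
estimates of \cite{Local}, and the kernels are then identified by excursion theory.
We replace all of this, as well as the computation behind
\cite[Proposition 4.1]{FPRW}. We do not reprove the pathwise representation
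\cite[Theorem 1.8]{FPRW}, which the theorems above do not need.

The extensions to more parameters in \cite{FRSW,SW} also build on marked L\'evy
processes. Rivera-Lopez and Rizzolo \cite{RR} avoid them and obtain unit-mass
diffusions as limits of up-down chains. They work in the Hausdorff topology, which does
not control diversity. Their processes are identified with \eqref{eq:dep} in
\cite{FRSW}.

Several of our tools are borrowed. The Poisson mixture is visible in the series of
\cite[Lemma 3.5]{FPRW}, and transition functions of this kind appear in
\cite{EG,GRSZ}. Multiplicative test functions are standard for branching processes
\cite{INW}. Our matrix versions are relatives of the quasisymmetric functions of
\cite{Gne,RR} and of the characteristic functions of \cite{CL}. Uniform approximation
of the diversity also underlies \cite{Local,Marked}. In Section \ref{sec:dep}, the
Laplace inversion and the passage to stationarity follow \cite[Section 4]{FPRW}, which
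we phrase as an intertwining \cite{RP}. The time-change goes back to Shiga
\cite{Shiga}. What we add is the translation identity and the direct proof of
path-continuity.

\subsection{Structure}

Section \ref{sec:prelim} collects background and one deterministic lemma. Theorems
\ref{thm:hunt} and \ref{thm:mass} are proved in Section \ref{sec:kernels}, and
Theorems \ref{thm:pseudo} and \ref{thm:main} in Section \ref{sec:dep}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The state space}\label{sec:space}

Let $\cI_H$ be the set of all interval partitions. For $t\in[0,\infty]$, let
$\beta|_t$ be the set of blocks of $\beta$ with right endpoint at most $t$. The space
$\cI$ consists of those $\beta\in\cI_H$ for which the \emph{diversity}
\begin{equation}\label{eq:div}
 \Div_\beta(t)=\Gamma(1-\alpha)\lim_{x\downarrow0}x^\alpha\,
 \#\{U\in\beta|_t\colon|U|>x\}
\end{equation}
exists and is finite for all $t$. For a block $U=(a,b)$ we put
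$\Div_\beta(U)=\Div_\beta(a)$.

\begin{definition}
A \emph{correspondence} between $\beta$ and $\gamma$ pairs finitely many blocks
$U_1<\dots<U_n$ of $\beta$ with blocks $V_1<\dots<V_n$ of $\gamma$, where $n\ge0$.
Its \emph{mass distortion} is
\[
 \sum_j\big||U_j|-|V_j|\big|
 +\max\Big\{\|\beta\|-\sum_j|U_j|,\ \|\gamma\|-\sum_j|V_j|\Big\}.
\]
For $\beta,\gamma\in\cI$, its \emph{distortion} is the largest of the mass distortion,
$\max_j|\Div_\beta(U_j)-\Div_\gamma(V_j)|$ and
$|\Div_\beta(\infty)-\Div_\gamma(\infty)|$. The infima of the mass distortion and of
the distortion over all correspondences are denoted by $d_0(\beta,\gamma)$ and
$\dI(\beta,\gamma)$.
\end{definition}

\begin{proposition}[{\cite[Theorems 2.2 and 2.3]{Metrics}}]\label{prop:space}
The metric space $(\cI_H,d_0)$ is complete and separable, and $\cI$ is a Borel subset.
The metric space $(\cI,\dI)$ is Lusin, and $d_0$ and $\dI$ generate the same Borel
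sets in $\cI$.
\end{proposition}

It is immediate that $\big|\|\beta\|-\|\gamma\|\big|\le d_0\le\dI$. Since
$\Div_{c\beta}(ct)=c^\alpha\Div_\beta(t)$, the map $(c,\beta)\mapsto c\beta$ is
$\dI$-continuous. We approximate the diversity by
\[
 F_q(\beta,t)=q^{-\alpha}\sum_{U\in\beta|_t}\big(1-e^{-q|U|}\big)
 =q^{1-\alpha}\int_0^\infty e^{-qx}\,\#\{U\in\beta|_t\colon|U|>x\}\,dx .
\]
By Karamata's Tauberian theorem and the monotone density theorem
\cite[Section 1.7]{BGT}, the limit \eqref{eq:div} exists if and only if
$\lim_{q\to\infty}F_q(\beta,t)$ exists, and the two are then equal. In particular,
with $\sigma=(1+\alpha)/2>\max\{\alpha,1/2\}$, every $\beta\in\cI$ satisfies
\begin{equation}\label{eq:W}
 \sum_{U\in\beta}\big(1-e^{-|U|/h}\big)\le C_\beta h^{-\alpha}\quad(h>0),
 \qquad W(\beta):=\sum_{U\in\beta}|U|^\sigma<\infty .
\end{equation}
For $\beta\in\cI$, put $\Delta_q(\beta)=\sup_t|F_q(\beta,t)-\Div_\beta(t)|$.

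\begin{lemma}\label{lem:compare}
Let $\beta\in\cI_H$, $\gamma\in\cI$ and $q,q'\ge1$. Then
\begin{equation}\label{eq:compare1}
 \sup_t|F_q(\beta,t)-F_{q'}(\beta,t)|
 \le\Delta_q(\gamma)+\Delta_{q'}(\gamma)+2(q+q')\,d_0(\beta,\gamma).
\end{equation}
If also $\beta\in\cI$, then
\begin{equation}\label{eq:compare2}
 \dI(\beta,\gamma)\le\Delta_q(\beta)+\Delta_q(\gamma)+2q\,d_0(\beta,\gamma).
\end{equation}
\end{lemma}

\begin{proof}
Take a correspondence with mass distortion $\delta$. Call $t$ and $t'$ \emph{aligned}
if, for every $j$, we have $U_j\in\beta|_t$ exactly when $V_j\in\gamma|_{t'}$. The
function $b\mapsto q^{-\alpha}(1-e^{-qb})$ is $q$-Lipschitz and vanishes at $0$. Hence
$|F_q(\beta,t)-F_q(\gamma,t')|\le2q\delta$ for aligned $t,t'$, and likewise for $q'$.
Every $t$ is aligned with some $t'$, which gives \eqref{eq:compare1}. The left
endpoints of $U_j$ and $V_j$ are aligned, as are $\infty$ and $\infty$, which gives
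\eqref{eq:compare2}.
\end{proof}

\subsection{Poisson--Dirichlet partitions and subordinators}

Let
\[
 \nu(db)=\frac{\alpha}{\Gamma(1-\alpha)}\,b^{-1-\alpha}\,db,
 \qquad\text{so that}\qquad\int_0^\infty(1-e^{-rb})\,\nu(db)=r^\alpha .
\]
Let $\pi_h^*$ be the law of a $\PDIP(\alpha,0)$ partition scaled by an independent
exponential variable of mean $h$. The following facts are classical; see
\cite[Proposition 21]{PY} and \cite[Chapter 4]{CSP}.

\begin{proposition}\label{prop:sub}
Run a driftless subordinator with L\'evy measure $e^{-b/h}\nu(db)$ up to an
independent exponential time $S$ of rate $h^{-\alpha}$. Its jump intervals form a
partition $\eta\sim\pi_h$. If $G\sim\Gam(1-\alpha,1/h)$ is independent of $\eta$, then
$\{(0,G)\}\star\eta\sim\pi_h^*$.
\end{proposition}

This is the decomposition of a Bessel process at its last zero before an independent
exponential time of mean $h$, together with the reversibility of the bridge. By the
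strong law for Poisson processes, a.s.\ the jumps up to time $u$ have diversity $u$,
for all $u\le S$. So $\eta\in\cI$ and $\Div_\eta(\infty)=S$.

\subsection{Moment inequalities}

Let $p\ge2$, and write $\|\cdot\|_p$ for the $L^p$ norm. We use Rosenthal's inequality
\cite{Ros} for independent $\xi_i\ge0$ with summable means, and Kunita's inequality
\cite[Theorem 4.4.23]{App} for a driftless subordinator $X$ with finite mean and
L\'evy measure $\Pi$:
\begin{align}
 \Big\|\sum_i(\xi_i-\EV\xi_i)\Big\|_p
 &\le C_p\sum_{j\in\{2,p\}}\Big(\sum_i\EV\xi_i^j\Big)^{1/j},\label{eq:ros}\\
 \Big\|\sup_{u\le s}|X_u-\EV X_u|\Big\|_p
 &\le C_p\sum_{j\in\{2,p\}}\Big(s\int x^j\,\Pi(dx)\Big)^{1/j}.\label{eq:kun}
\end{align}
Since $\sum w_i^j\le(\sum w_i)^j$ for $w_i\ge0$ and $j\ge1$, inequality
\eqref{eq:ros} shows that
\begin{equation}\label{eq:ros2}
 \EV\xi_i^j\le c\,(w_i+w_i^j)\ \text{ for }j\in\{1,2,p\}
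 \quad\Longrightarrow\quad
 \Big\|\sum_i\xi_i\Big\|_p\le C_{c,p}\Big(1+\sum_iw_i\Big).
\end{equation}
For $\eta\sim\pi_1$, the variables $\|\eta\|$ and $W(\eta)$ have all moments. For
$W(\eta)$, apply \eqref{eq:kun} given $S$, noting that
$\int b^{j\sigma}e^{-b}\nu(db)<\infty$ for all $j\ge1$.

\section{Transition kernels, path-continuity and total mass}\label{sec:kernels}

\subsection{The kernel as Poisson sampling}

Fix $\beta\in\cI$ and $y>0$, and put $h=2y$. Independently for each $U\in\beta$, let
$N_U\sim\Poi(|U|/h)$, and call $U$ \emph{hit} if $N_U\ge1$. Only finitely many blocks
are hit. Given these counts, let $G_U\sim\Gam(N_U-\alpha,1)$ and $\eta_U\sim\pi_1$ for
each hit block. Let $\eta_0\sim\pi_1$ if $\theta=\alpha$, and $\eta_0=\emptyset$ if
$\theta=0$. Take all of these independent. For the other blocks put $G_U=0$ and
$\eta_U=\emptyset$. Define
\begin{equation}\label{eq:sample}
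 \beta'=h\Big(\eta_0\star\Concat_{U\text{ hit}}\big(\{(0,G_U)\}\star\eta_U\big)\Big).
\end{equation}
We call the block of mass $hG_U$ in $\beta'$ the \emph{successor} of $U$.

\begin{lemma}\label{lem:sample}
We have $\beta'\in\cI$ a.s.\ and $\beta'\sim\kappa_y(\beta,\cdot)$. Moreover:
\begin{enumerate}
\item[(i)] $c\beta'\sim\kappa_{cy}(c\beta,\cdot)$ for all $c>0$;
\item[(ii)] $\|\beta'\|\sim Q_y(\|\beta\|,\cdot)$, where $(Q_y)$ is the semigroup of
 $\BESQ(2\theta)$;
\item[(iii)] $\kappa_y(\beta,\cdot)$ and $\kappa_y(\gamma,\cdot)$ are within total
 variation distance $d_0(\beta,\gamma)/y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Finite concatenations of members of $\cI$ belong to $\cI$. The right-hand side of
\eqref{eq:L} equals
\[
 \frac1{e^{br}-1}\sum_{n\ge1}\frac{(br)^n}{n!}\Big(\frac r{r+\lambda}\Big)^{n-\alpha}.
\]
So $L$ is $\Gam(N-\alpha,r)$, with $N\sim\Poi(br)$ conditioned to be positive. This
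identifies the law of $\beta'$, and (i) is then clear.

Given the counts, $\|\beta'\|$ is $\Gam(\theta+\sum_UN_U,1/h)$, where shape $0$ means
the value $0$. Thus
\[
 \EV\big[e^{-\lambda\|\beta'\|}\big]
 =(1+2\lambda y)^{-\theta}\exp\Big(-\frac{\lambda\|\beta\|}{1+2\lambda y}\Big),
\]
which is the Laplace transform of $Q_y(\|\beta\|,\cdot)$ \cite[Section XI.1]{RY}.

For (iii), take a correspondence with mass distortion $\delta$. Couple the counts of
$U_j$ and $V_j$ so that they differ with probability at most $||U_j|-|V_j||/h$. Outside
an event of probability at most $2\delta/h$, all paired counts agree and no unpaired
block is hit. The two ordered lists of nonzero counts then coincide, and this list
determines the conditional law of \eqref{eq:sample}.
\end{proof}

\subsection{The semigroup property}

Give square matrices the norm $|A|=\max_i\sum_j|A_{ij}|$. A \emph{test function} is a
Borel map $\phi$ from $(0,\infty)$ to the substochastic matrices of some fixed size,
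such that $|I-\phi(b)|\le Cb$ for some $C$. Define
\[
 \phi[\beta]=\prod_{U\in\beta}\phi(|U|),\qquad\text{with factors ordered from left to right.}
\]
All factors have norm at most $1$, so inserting a block of mass $b$ changes a finite
product by at most $Cb$. Hence the product converges along any exhaustion of $\beta$
by finite sets, and $\phi[\beta\star\gamma]=\phi[\beta]\phi[\gamma]$.

\begin{lemma}\label{lem:determine}
The expectations of the matrices $\phi[\beta]$ determine the law of a random
$\beta\in\cI$.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$ and Borel sets $A_1,\dots,A_\ell\subset(\varepsilon,\infty)$. We
use matrices of size $\ell+1$. Let $\phi(b)=I$ for $b\le\varepsilon$. For
$b>\varepsilon$, let $\phi(b)$ have entries $\one\{b\in A_j\}$ in positions $(j,j+1)$
and zeros elsewhere. The $(1,\ell+1)$ entry of $\phi[\beta]$ is the indicator that
exactly $\ell$ blocks have mass above $\varepsilon$, and that their masses lie in
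$A_1,\dots,A_\ell$, in this order. So the law of the concatenation of these blocks is
determined. That concatenation tends to $\beta$ in $d_0$ as $\varepsilon\downarrow0$.
\end{proof}

For a test function $\phi$ and $b,h,r>0$, set
\begin{gather*}
 P_h\phi(b)=\int\phi[\gamma]\,\mu_{b,1/h}(d\gamma),\\
 \Psi_\phi(r)=\int_0^\infty\big(I-e^{-rb}\phi(b)\big)\,\nu(db),\qquad
 \psi_\phi(h)=h^\alpha\,\Psi_\phi(1/h).
\end{gather*}
Then $P_h\phi$ is a test function, because $|I-P_h\phi(b)|\le2b/h$. It is continuous,
being a Poisson mixture of fixed matrices. The derivative
\begin{equation}\label{eq:deriv}
 \Psi_\phi'(r)=\frac{\alpha}{\Gamma(1-\alpha)}\int_0^\infty e^{-rb}\,b^{-\alpha}\phi(b)\,db
\end{equation}
is a Laplace transform. Therefore a continuous test function $\phi$ is determined by
$\psi_\phi$.

\begin{proposition}\label{prop:translate}
For every test function $\phi$ and all $h,k>0$, the matrix $\psi_\phi(h)$ is
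invertible, and
\begin{align}
 \int\phi[\eta]\,\pi_h(d\eta)&=\psi_\phi(h)^{-1},\label{eq:pi}\\
 \psi_{P_h\phi}(k)&=\psi_\phi(k+h)\,\psi_\phi(h)^{-1}.\label{eq:translate}
\end{align}
\end{proposition}

\begin{proof}
Put $r=1/h$ and $A=\int(I-\phi(b))e^{-rb}\nu(db)$, so that $r^\alpha I+A=\Psi_\phi(r)$.
For the subordinator of Proposition \ref{prop:sub}, the ordered product of $\phi$ over
the jumps in $[0,u]$ has mean $e^{-uA}$. To see this, keep only the jumps above
$\varepsilon$, which are i.i.d.\ and Poisson in number, and let
$\varepsilon\downarrow0$. In particular $|e^{-uA}|\le1$. Integrating against the law
of $S$ gives $r^\alpha(r^\alpha I+A)^{-1}$, which proves invertibility and
\eqref{eq:pi}.

By the mixture representation of $L$ and \eqref{eq:pi},
\[
 P_h\phi(b)=e^{-rb}I+\sum_{n\ge1}e^{-rb}\frac{(rb)^n}{n!}
 \left(\frac{r^{n-\alpha}}{\Gamma(n-\alpha)}
 \int_0^\infty c^{n-1-\alpha}e^{-rc}\phi(c)\,dc\right)\psi_\phi(h)^{-1}.
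\]
Put $q=1/k$. We insert this into the definition of $\Psi_{P_h\phi}(q)$ and use
\[
 \int b^ne^{-(q+r)b}\,\nu(db)
 =\frac{\alpha\,\Gamma(n-\alpha)}{\Gamma(1-\alpha)}\,(q+r)^{\alpha-n}.
\]
The factors $\Gamma(n-\alpha)$ cancel, and Tonelli's theorem gives
\[
 \Psi_{P_h\phi}(q)=(q+r)^\alpha\left(I-r^{-\alpha}
 \int\sum_{n\ge1}\frac1{n!}\Big(\frac{r^2c}{q+r}\Big)^ne^{-rc}\phi(c)\,\nu(dc)\;
 \psi_\phi(h)^{-1}\right).
\]
Let $s=r-r^2/(q+r)=1/(k+h)$. The integral is
$\int(e^{-sc}-e^{-rc})\phi(c)\,\nu(dc)=\Psi_\phi(r)-\Psi_\phi(s)$. Since
$r^{-\alpha}\Psi_\phi(r)=\psi_\phi(h)$, we are left with
\[
 \Psi_{P_h\phi}(q)=(1+h/k)^\alpha\,\Psi_\phi(s)\,\psi_\phi(h)^{-1}.
\]
Multiplying by $k^\alpha$ gives \eqref{eq:translate}.
\end{proof}

The components in \eqref{eq:kernel} are independent, and only finitely many are
non-empty. So, by bounded convergence,
\begin{equation}\label{eq:branch}
 \int\phi[\gamma]\,\kappa_{h/2}(\beta,d\gamma)=
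 \begin{cases}
  (P_h\phi)[\beta]&\text{if }\theta=0,\\
  \psi_\phi(h)^{-1}\,(P_h\phi)[\beta]&\text{if }\theta=\alpha.
 \end{cases}
\end{equation}

\begin{corollary}\label{cor:semigroup}
The kernels $(\kappa_y,y\ge0)$ form a semigroup on $\cI$.
\end{corollary}

\begin{proof}
Three applications of \eqref{eq:translate} give, for $h,k,l>0$,
\[
 \psi_{P_kP_h\phi}(l)=\psi_{P_h\phi}(l+k)\,\psi_{P_h\phi}(k)^{-1}
 =\psi_\phi(l+k+h)\,\psi_\phi(k+h)^{-1}=\psi_{P_{k+h}\phi}(l).
\]
Hence $P_kP_h\phi=P_{k+h}\phi$. Also by \eqref{eq:translate},
\begin{equation}\label{eq:cocycle}
 \psi_\phi(h)^{-1}\,\psi_{P_h\phi}(k)^{-1}=\psi_\phi(k+h)^{-1}.
\end{equation}
By \eqref{eq:branch}, the kernels $\kappa_{k/2}\kappa_{h/2}$ and $\kappa_{(k+h)/2}$
agree on every $\phi[\,\cdot\,]$. Now apply Lemma \ref{lem:determine}.
\end{proof}

\subsection{Estimates for one transition}

Here $\beta\in\cI$, $p\ge2$, $0<y\le T$ and $h=2y$, and $\beta'$ is given by
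\eqref{eq:sample}. Put
\[
 \xi_U=\big|G_U-|U|/h\big|+\|\eta_U\|,\qquad R=h\|\eta_0\|+h\sum_{U\in\beta}\xi_U .
\]
Pairing each block in a set $\cA$ of hit blocks with its successor gives a
correspondence between $\beta$ and $\beta'$. By the triangle inequality, its mass
distortion is at most
\begin{equation}\label{eq:pairing}
 R+\sum_{U\text{ hit},\ U\notin\cA}|U| .
\end{equation}
In particular, $d_0(\beta,\beta')\le R$.

\begin{lemma}[Masses]\label{lem:mass}
For some $C=C(\alpha,p,T)$,
\[
 \|R\|_p\le Cy^{1-\sigma}(1+W(\beta))\qquad\text{and}\qquad
 \|W(\beta')\|_p\le C(1+W(\beta)).
\]
\end{lemma}

\begin{proof}
We have $W(\beta')=h^\sigma W(\eta_0)+h^\sigma\sum_U\xi'_U$, where
$\xi'_U=G_U^\sigma+W(\eta_U)$. Let $x=|U|/h$ and $j\ge1$.

If $x\le1$, then $U$ is hit with probability at most $x$. Given a hit, $G_U$,
$\|\eta_U\|$ and $W(\eta_U)$ have moments bounded uniformly in $x$. Without a hit,
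$\xi_U=x$ and $\xi_U'=0$. So the $j$th moments of $\xi_U$ and $\xi_U'$ are at most
$C_jx\le C_jx^\sigma$.

If $x\ge1$, the central moments of the gamma and Poisson laws give
\[
 \|G_U-x\|_j\le\|G_U-N_U\|_j+\|N_U-x\|_j\le C_j\sqrt x .
\]
As $\sigma>1/2$, the $j$th moments of $\xi_U$ and $\xi_U'$ are at most
$C_jx^{j\sigma}$.

Thus \eqref{eq:ros2} applies with $w_U=(|U|/h)^\sigma$. It bounds the $L^p$ norms of
$\sum\xi_U$ and $\sum\xi'_U$ by $C(1+h^{-\sigma}W(\beta))$. Multiply by $h$ and by
$h^\sigma$, respectively.
\end{proof}

\begin{lemma}[Diversities]\label{lem:div}
For some $C=C(\alpha,\beta,p,T)$ and all $q\ge1/y$,
\[
 \|\Delta_q(\beta')\|_p\le C(qy)^{-\alpha/2}.
\]
\end{lemma}

\begin{proof}
First let $\eta\sim\pi_1$ be as in Proposition \ref{prop:sub}, and let $q\ge1$. Let
$X_u$ be the sum of $1-e^{-qb}$ over the jumps $b$ up to time $u$. Then
$\Delta_q(\eta)\le\sup_{u\le S}|q^{-\alpha}X_u-u|$. The subordinator $X$ has jumps at
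most $1$, and $\EV X_1=(q+1)^\alpha-1$ lies in $[q^\alpha-1,q^\alpha]$. Applying
\eqref{eq:kun} given $S$, we get
\[
 \|\Delta_q(\eta)\|_p\le Cq^{-\alpha}\big\|(1+S)q^{\alpha/2}+S\big\|_p\le Cq^{-\alpha/2}.
\]

Now let $q\ge1/y$. By scaling, $\Delta_q(h\eta)=h^\alpha\Delta_{qh}(\eta)$, which has
$L^p$ norm at most $Ch^\alpha(qh)^{-\alpha/2}$. A single block has
$\Delta_q\le q^{-\alpha}\le h^\alpha(qh)^{-\alpha/2}$. Moreover, $\Delta_q$ is
subadditive under finite concatenation. Let $H$ be the number of hit blocks.
Minkowski's inequality, applied given the counts, yields
\[
 \|\Delta_q(\beta')\|_p\le C\,\|1+H\|_p\;h^\alpha(qh)^{-\alpha/2}.
\]
Finally, $\|1+H\|_p\le Ch^{-\alpha}$ by \eqref{eq:ros2} and \eqref{eq:W}.
\end{proof}

\begin{lemma}[Small times]\label{lem:zero}
For all $\varepsilon>0$, the probability that $\dI(\beta,\beta')>\varepsilon$ tends to
$0$ faster than any power of $y$, as $y\downarrow0$.
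\end{lemma}

\begin{proof}
Choose a finite set $\cA\subset\beta$ whose complement has mass below $\varepsilon/2$.
All blocks of $\cA$ are hit, except with probability at most
$\sum_{U\in\cA}e^{-|U|/h}$. Pair them with their successors. By \eqref{eq:pairing},
the mass distortion is at most $R+\varepsilon/2$.

Let $S_U=\Div_{\eta_U}(\infty)$, which is standard exponential if $U$ is hit and zero
otherwise, and let $S_0=\Div_{\eta_0}(\infty)$. Put
\[
 D(t)=h^\alpha S_0+h^\alpha\sum_{U\in\beta|_t}S_U .
\]
The successor of a hit block $(a,b)$ has diversity $D(a)$ in $\beta'$, and
$\Div_{\beta'}(\infty)=D(\infty)$. The second term of $D(t)$ has mean
$F_{1/h}(\beta,t)$. So \eqref{eq:ros} and \eqref{eq:W} give
\[
 \|D(t)-F_{1/h}(\beta,t)\|_p\le Ch^{\alpha/2}.
\]
For small $h$, we have $|F_{1/h}(\beta,t)-\Div_\beta(t)|\le\varepsilon/2$ at the
finitely many points $t$ that matter. Together with Lemma \ref{lem:mass} and Markov's
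inequality, this shows that the distortion exceeds $\varepsilon$ with probability
$O(y^{p(1-\sigma)}+y^{p\alpha/2})$. Since $p$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Path-continuity and the Hunt property}

\begin{proposition}\label{prop:paths}
For each $\beta\in\cI$, the Markov process with semigroup $(\kappa_y)$ started from
$\beta$ has a version with $\dI$-continuous paths in $\cI$.
\end{proposition}

\begin{proof}
The process $(\beta^y)$ exists by Corollary \ref{cor:semigroup} and Kolmogorov's
extension theorem, since $\cI$ is Lusin. Fix $T>1$.

\emph{Step 1: masses.} By the Markov property and the two bounds of Lemma
\ref{lem:mass},
\[
 \|d_0(\beta^y,\beta^z)\|_p\le C|y-z|^{1-\sigma}\qquad\text{for }y,z\in[0,T],
\]
for every $p\ge2$. As $(\cI_H,d_0)$ is complete, Kolmogorov's criterion
\cite[Theorem 3.23]{Kal} provides a version with values in $\cI_H$ that is locally
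$d_0$-H\"older of every order below $1-\sigma$. We work with this version. Fix an
integer $g>2/(1-\sigma)$. Almost surely, for all large $n$,
\begin{equation}\label{eq:holder}
 d_0(\beta^y,\beta^z)\le n^{-2}\qquad\text{whenever }y,z\in[0,T]
 \text{ and }|y-z|\le n^{-g}.
\end{equation}

\emph{Step 2: positive times.} Let $J_n=[n^{-1/2},T]$. Choose a grid
$\Lambda_n\subset J_n$ of $O(n^g)$ points that comes within $n^{-g}$ of every point of
$J_n$. Almost surely, $\beta^z\in\cI$ at all grid points. For $z\in\Lambda_n$ and
$q\ge n$, Lemma \ref{lem:div} gives $\|\Delta_q(\beta^z)\|_p\le Cn^{-\alpha/4}$. So
$\Delta_q(\beta^z)>n^{-\alpha/8}$ has probability $O(n^{-p\alpha/8})$. Take $p$ large
and apply the Borel--Cantelli lemma. Almost surely, for all large $n$,
\[
 \Delta_q(\beta^z)\le n^{-\alpha/8}\qquad\text{for all }z\in\Lambda_n
 \text{ and all integers }q\in[n,2n].
\]
Given $y\in J_n$, apply \eqref{eq:compare1} to $\beta^y$ and $\beta^z$, where $z$ is a
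nearest grid point. By \eqref{eq:holder},
\[
 \sup_t|F_n(\beta^y,t)-F_q(\beta^y,t)|\le2n^{-\alpha/8}+6n\cdot n^{-2}\le8n^{-\alpha/8}
\]
for all integers $q\in[n,2n]$. The intervals $J_n$ increase, so we can sum this bound
along $n,2n,4n,\dots$. With $c=8/(1-2^{-\alpha/8})$, the left-hand side is then at most
$cn^{-\alpha/8}$ for \emph{all} integers $q\ge n$.

Hence, for every $y\in(0,T]$ and every $t$, $F_q(\beta^y,t)$ converges as $q\to\infty$
through the integers. It also converges through the reals, because $q^\alpha F_q$ is
nondecreasing in $q$. By the Tauberian theorem, $\beta^y\in\cI$. Moreover,
$\Delta_n(\beta^y)\le cn^{-\alpha/8}$ for all $y\in J_n$. Now \eqref{eq:compare2} and
\eqref{eq:holder} give, for all large $n$,
\begin{equation}\label{eq:modulus}
 \dI(\beta^y,\beta^z)\le2cn^{-\alpha/8}+2/n\qquad\text{whenever }y,z\in J_n
 \text{ and }|y-z|\le n^{-g}.
\end{equation}
This proves continuity on $(0,T]$.

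\emph{Step 3: time zero.} Fix $\varepsilon>0$. By Lemma \ref{lem:zero} and
Borel--Cantelli, a.s.\ for all large $n$ we have $\dI(\beta,\beta^z)\le\varepsilon$ at
every $z\in\Lambda_n$ with $z\le3n^{-1/2}$. For small $y>0$, let
$n=\lceil y^{-2}\rceil$. Then $n^{-1/2}\le y\le2n^{-1/2}$, so $y$ is within $n^{-g}$
of such a point $z$. By \eqref{eq:modulus},
$\limsup_{y\downarrow0}\dI(\beta,\beta^y)\le\varepsilon$ a.s.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:hunt} and \ref{thm:mass}]
By Lemma \ref{lem:sample}(iii), each $\kappa_y$ maps bounded continuous functions to
bounded continuous functions. This and Proposition \ref{prop:paths} give the strong
Markov property in the augmented right-continuous filtration $(\cF^y)$, by the usual
approximation of a stopping time from above by discrete ones. The state space is
Lusin, and continuous paths are quasi-left-continuous. So the process is Hunt.
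Self-similarity is Lemma \ref{lem:sample}(i).

By Lemma \ref{lem:sample}(ii), the conditional law of $\|\beta^{y+z}\|$ given $\cF^y$
is $Q_z(\|\beta^y\|,\cdot)$. The total mass is continuous, so it is a
$\BESQ(2\theta)$.
\end{proof}

\section{De-Poissonization and stationarity}\label{sec:dep}

\subsection{Pseudo-stationarity}

For $m\ge0$, let $K(m,\cdot)$ be the law of $m\bar\gamma$, where
$\bar\gamma\sim\PDIP(\alpha,\theta)$. Theorem \ref{thm:pseudo} is obtained by
integrating the following identity against the law of $Z(0)$.

\begin{proposition}\label{prop:intertwine}
For all $y\ge0$, we have $K\kappa_y=Q_yK$.
\end{proposition}

\begin{proof}
Let $h=2y>0$ and $k>0$. If $\theta=\alpha$, then \eqref{eq:pi}, \eqref{eq:branch} and
\eqref{eq:cocycle} show, via Lemma \ref{lem:determine}, that
\begin{equation}\label{eq:ps0}
 \pi_k\kappa_y=\pi_{k+h}.
\end{equation}
Now let $\theta=0$. By Proposition \ref{prop:sub}, \eqref{eq:deriv} and \eqref{eq:pi},
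\[
 \int\phi[\gamma]\,\pi_k^*(d\gamma)
 =\frac{k^{\alpha-1}}{\alpha}\,\Psi_\phi'(1/k)\,\psi_\phi(k)^{-1}
 =I-\frac k\alpha\,\psi_\phi'(k)\,\psi_\phi(k)^{-1}.
\]
By \eqref{eq:translate}, replacing $\phi$ by $P_h\phi$ turns the right-hand side into
$I-\frac k\alpha\psi_\phi'(k+h)\psi_\phi(k+h)^{-1}$. Therefore
\begin{equation}\label{eq:ps1}
 \pi_k^*\kappa_y=\frac h{k+h}\,\delta_\emptyset+\frac k{k+h}\,\pi_{k+h}^* .
\end{equation}

Let $\lambda_k=\Gam(a,1/k)$, with $a=\alpha$ if $\theta=\alpha$ and $a=1$ if
$\theta=0$. Identities \eqref{eq:ps0} and \eqref{eq:ps1} say that
$\lambda_kK\kappa_y=\lambda'K$ for some law $\lambda'$ on $[0,\infty)$. Comparing
total masses gives $\lambda'=\lambda_kQ_y$. Thus, for bounded Borel $f$ on $\cI$,
\[
 \int_0^\infty e^{-m/k}m^{a-1}\big(K\kappa_yf(m)-Q_yKf(m)\big)\,dm=0
 \qquad\text{for all }k>0.
\]
The function $K\kappa_yf$ is continuous on $[0,\infty)$ by Lemma
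\ref{lem:sample}(iii). So is $Q_yKf$, since $Q_y(m,\cdot)$ is a $\Poi(m/h)$ mixture of
fixed laws. By uniqueness of Laplace transforms, the two functions are equal.
\end{proof}

\subsection{The stationary diffusions}

Let $\beta^0\ne\emptyset$ and $Z(y)=\|\beta^y\|$, and put $\tau(y)=\int_0^ydz/Z(z)$.
The first zero $\zeta$ of $Z$ is a.s.\ finite, because $2\theta<2$. For $y<\zeta$,
It\^o's formula gives
\[
 \log Z(y)=\log Z(0)+M(y)+(2\theta-2)\tau(y),
\]
where $M$ is a continuous local martingale with quadratic variation $4\tau$. On
$\{\tau(\zeta)<\infty\}$, the right-hand side would have a finite limit as
$y\uparrow\zeta$, which is impossible. So $\rho=\tau^{-1}$ is a.s.\ a continuous
increasing bijection from $[0,\infty)$ onto $[0,\zeta)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{The Hunt property.} The set $\cI_1$ is closed in $\cI$, hence Lusin. The paths
of $(\bar\beta^u)$ are continuous, by the continuity of $\rho$, of the evolution and
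of scaling. The map \eqref{eq:dep} is Borel, and it is unchanged when $(\beta^y)$ is
replaced by $(c\beta^{y/c})$. By self-similarity, the law of $(\bar\beta^u)$ therefore
depends on $\beta^0$ only through $\bar\beta^0$, and it does so measurably.

Each $\rho(u)$ is a stopping time, and $\bar\cF^u=\cF^{\rho(u)}$ is a right-continuous
filtration. Let $V$ be a finite $(\bar\cF^u)$-stopping time and let $Y=\rho(V)$. For
$E\in\bar\cF^V$,
\[
 E\cap\{Y<y\}=\bigcup_{u\in\mathbb{Q}_+}E\cap\{V<u\}\cap\{\rho(u)<y\}\in\cF^y .
\]
So $Y$ is an $(\cF^y)$-stopping time and $\bar\cF^V\subset\cF^Y$. The process
$(\bar\beta^{V+u},u\ge0)$ is the de-Poissonization of $(\beta^{Y+y},y\ge0)$. The
strong Markov property of the evolution at $Y$ thus gives that of $(\bar\beta^u)$ at
$V$. Hence $(\bar\beta^u)$ is a Hunt process.

Its semigroup is also weakly continuous in the initial state. Indeed, let
$\beta_n\to\beta$ in $\cI_1$ and $0<\varepsilon<u$. The law of $\tau$ is the same for
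all these initial states, so we can choose $y>0$ such that $\tau(y)<\varepsilon$ with
probability at least $1-\varepsilon$. By Lemma \ref{lem:sample}(iii), the evolutions
from $\beta_n$ and $\beta$ can be coupled to agree from time $y$ onwards, with
probability tending to $1$. If they agree, and both clocks are below $\varepsilon$ at
time $y$, then $\bar\beta_n^u=\bar\beta^v$ for some $v$ with $|v-u|<\varepsilon$. Let
$n\to\infty$ and then $\varepsilon\downarrow0$, and use path-continuity.

\emph{Stationarity.} Let $\beta^0\sim K(1,\cdot)=\PDIP(\alpha,\theta)$. We claim that
for $0=y_0<\dots<y_j$, the conditional law of $\beta^{y_j}$ given
$Z(y_0),\dots,Z(y_j)$ is $K(Z(y_j),\cdot)$. This holds for $j=0$. If it holds for $j$,
then by Proposition \ref{prop:intertwine} the conditional law of $\beta^{y_{j+1}}$
given the same variables is
\[
 \int Q_{y_{j+1}-y_j}(Z(y_j),dm)\,K(m,\cdot).
\]
Conditioning further on the total mass $m$ leaves $K(m,\cdot)$, which proves the
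claim. By a monotone class argument, $\beta^y$ has conditional law $K(Z(y),\cdot)$
given $(Z(z),z\le y)$.

Let $f$ be bounded and continuous on $\cI_1$. Extend it to $\cI$ by
$f(\beta)=f(\|\beta\|^{-1}\beta)$ and $f(\emptyset)=\EV f(\bar\gamma)$. The extension
is continuous away from $\emptyset$, and $Kf$ is identically $\EV f(\bar\gamma)$. Fix
$u\ge0$ and put $Y_n=(\lfloor n\rho(u)\rfloor+1)/n$. The event $\{Y_n=i/n\}$ is
determined by $(Z(z),z\le i/n)$. Conditioning on this path and summing over $i$ gives
$\EV f(\beta^{Y_n})=\EV f(\bar\gamma)$. As $n\to\infty$, we have
$\beta^{Y_n}\to\beta^{\rho(u)}\ne\emptyset$ a.s. Hence
$\EV f(\bar\beta^u)=\EV f(\bar\gamma)$, that is, $\bar\beta^u\sim\PDIP(\alpha,\theta)$.
\end{proof}

\end{document}
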